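# The small-mass limit of the quasi-potential of damped wave equations: multistability, the sharp rate, and the first correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Salins proved that the quasi-potential $V_\mu$ of a non-gradient damped wave equation converges, as the mass $\mu$ tends to zero, to the quasi-potential $V$ of the heat equation. They assumed additive noise and a differentiable nonlinearity with small global Lipschitz constant, and gave no rate. We prove convergence for locally Lipschitz nonlinearities, multiplicative noise and multistable dynamics, under a Sard-type condition which we show cannot be omitted. For additive noise, in a class containing theirs, we prove the optimal estimate $|V_\mu-V|\le C\mu V$. We also compute the term of order $\mu$.

## 1. Setting and results

Let $H$ be a real Hilbert space with norm $|\cdot|$. Let $A$ be self-adjoint with compact resolvent and eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. Put $H^s=D(A^{s/2})$ and $|x|_s=|A^{s/2}x|$. The small-noise behaviour of
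$$\mu u''+u'+Au=B(u)+\sqrt\varepsilon\,G(u)\dot W,$$
with $W$ cylindrical on $H$, is described by the control system
$$L_\mu u:=\mu u''+u'+Au=B(u)+G(u)\psi .\tag{1.1}$$
Solutions always have finite energy, meaning that $(u,\sqrt\mu\,u')$ is continuous in $H^1\times H$. We assume throughout:

**(H)** For some $s\in[0,1)$, the maps $B:H^s\to H$ and $G,\ G(\cdot)^{-1}:H^s\to\mathcal L(H)$ are Lipschitz on bounded sets, and $B(0)=0$.

For $\mu\ge0$ and $x\in H^1$, define
$$V_\mu(x)=\inf\Big\{\tfrac12\int_0^T|\psi|^2dt:\ T>0,\ u\text{ solves (1.1), starts at rest at }0,\ u(T)=x\Big\},\qquad V=V_0 .$$
The final velocity is free. By translation, any equilibrium can serve as the base point.

### 1.1 Previously known results

The finite-dimensional problem was studied by Chen and Freidlin [3]. For gradient systems, Cerrai and Salins [1] proved $V_\mu=V$.

For non-gradient equations, the best result I know is that of Cerrai and Salins [2]. There $-A$ is the Dirichlet Laplacian on $\mathcal O\subset\mathbb R^d$. The noise is additive with covariance $Q^2$, where $Q$ is diagonal with eigenvalues comparable to $\alpha_k^{-\beta}$ and $\beta>(d-2)/4$. In our notation, $G=I$ and $H=QL^2(\mathcal O)$ with norm $|Q^{-1}\cdot|_{L^2}$. This norm is equivalent to the Sobolev norm of order $2\beta$.

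> **Theorem** ([2, Corollary 7.4 and Theorem 8.2]). Suppose $B(0)=0$, $B$ is differentiable on $H$, and $B$ has global Lipschitz constant less than $\alpha_1$ in each Sobolev space of order $\delta\in[0,1+2\beta]$. Then $\inf_NV_\mu\to\inf_NV$ for every closed $N\subset L^2(\mathcal O)$.

Later work treats stationary solutions at fixed noise [4, 5], finite-time large deviations [6], rates of convergence of solutions [7], and the exit problem at fixed mass with polynomial nonlinearity and multiplicative noise [8]. To my knowledge, none of it extends this theorem or gives a rate in it.

### 1.2 New results

Let $\Phi_t$ be the semiflow of $w'+Aw=B(w)$ on $H^1$. The function $V$ is nonincreasing along its orbits. Define the set of *critical values*
$$\Sigma=\{c:\ \text{there is } x \text{ with } V(\Phi_tx)=c\text{ for all }t\ge0\}.$$

**Theorem 1 (convergence).** Let $0<r<\infty$. Suppose that $\{V<r\}$ is bounded in $H^1$ and that $\Sigma\cap[0,r)$ has Lebesgue measure zero. Then, for every weakly sequentially closed $N\subset H^1$,
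$$\lim_{\mu\to0}\ r\wedge\inf_NV_\mu=r\wedge\inf_NV .$$

The hypotheses concern only the heat equation. The trace on $H^1$ of a closed subset of $L^2(\mathcal O)$ is an admissible $N$.

The function $V$ is constant on each $\omega$-limit set in $\{V<r\}$. So the condition on $\Sigma$ holds whenever some countable family of these sets meets all the others. This allows several stable states, degenerate equilibria and limit cycles. For scalar equations on an interval the condition is automatic.

**Corollary 2.** Consider $\mu u_{tt}+u_t=u_{\xi\xi}+b(u)+\sqrt\varepsilon\,\sigma(u)\dot W$ on a bounded interval, with Dirichlet conditions and space-time white noise. Let $b$ and $\sigma>0$ be locally Lipschitz, and take any equilibrium as base point. Then the conclusion of Theorem 1 holds whenever $\{V<r\}$ is bounded. This is so for every $r$ if $\sigma$ and a primitive of $b$ are bounded above.

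The quantitative results concern additive noise. They assume:

**(L)** $G=I$, and for each $\rho$ there is $\gamma_\rho$ with $|B(x)-B(z)|\le\gamma_\rho|x-z|$ whenever $|x|_1,|z|_1\le\rho$.

An equilibrium $e$ is *hyperbolic* if $|B(e+z)-B(e)-B_ez|=o(|z|_1)$ for some $B_e\in\mathcal L(H)$, and $A-B_e$ has no spectrum on $i\mathbb R$. It is *linearly stable* if this spectrum lies in $\{\operatorname{Re}>0\}$.

A point $z\in K\subset H^1$ is *chain recurrent in $K$* if, for every $\eta>0$, there are $m\ge1$ and points $z=z_0,z_1,\dots,z_m=z$ in $K$ with $|\Phi_1z_i-z_{i+1}|_1<\eta$.

**Theorem 3 (rate).** Assume (L) and one of the following.

1. $B$ has global Lipschitz constant less than $\alpha_1$ for some equivalent Hilbert norm on $H$ in which the eigenbasis of $A$ is orthogonal. In this case put $\ell=\infty$.
2. The set $\{V<r\}$ is bounded in $H^1$, its chain recurrent points are finitely many hyperbolic equilibria, and $0$ is linearly stable. In this case fix $\ell<r$.

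Then there are $C,\mu_0>0$ such that
$$(1-C\mu)V(x)\le V_\mu(x)\le(1+C\mu)V(x)$$
for all $\mu\le\mu_0$ and all $x\in H^1$ with $V(x)\wedge V_\mu(x)<\ell$. Consequently $|\inf_NV_\mu-\inf_NV|\le C\mu\inf_NV$ for every set $N$ with $\inf_NV<\ell$.

Case 1 contains the theorem of [2]. It uses only one of the Lipschitz bounds assumed there and no differentiability, which confirms the expectation in [2, Remark 2.2].

Case 2 needs no smallness. Its recurrence condition holds if the linearly stable point $0$ attracts $\{V<r\}$. It also holds if the flow has a strict Lyapunov function and finitely many equilibria, all hyperbolic.

The expansion requires one more assumption:

**(D)** There is a strongly continuous map $DB:H^1\to\mathcal L(H)$, bounded on bounded sets, with $B(x+z)-B(x)=\int_0^1DB(x+\tau z)z\,d\tau$.

**Theorem 4 (first correction).** Assume (D) and the hypotheses of Theorem 3. In case 2, assume also that $0$ is the only chain recurrent point. Let $V(x)<\ell$, and let $\mathcal M(x)$ be the set of optimal heat paths on $(-\infty,0]$, that is, the minimizers in (2.5) for $\mu=0$.

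Then $\mathcal M(x)\neq\emptyset$. For $w\in\mathcal M(x)$, the function $k_w=Aw-B(w)-w'$ belongs to $W^{1,2}(-\infty,0;H)$. Moreover,
$$V_\mu(x)=V(x)+\mu\min_{w\in\mathcal M(x)}\Lambda(w)+o(\mu),\qquad \Lambda(w)=-\tfrac14|k_w(0)|^2-\int_{-\infty}^0\langle k_w',w'\rangle\,dt .$$
The coefficient of $\mu$ can be nonzero under the hypotheses of [2], so the rate in Theorem 3 is optimal.

Finally, the smallness assumption of [2] cannot simply be deleted.

**Theorem 5 (counterexample).** Let $\dim H=\infty$, $G=I$ and $j\in\mathbb N$. There is a globally Lipschitz $C^j$ map $B$, acting on finitely many modes, for which $0$ is linearly stable and all sublevel sets of $V$ are bounded, but
$$\sup_{0<\mu\le1}V_\mu(x_*)<V(x_*)\quad\text{for some }x_*.$$

**Examples.** Let $B(u)=b\circ u$ with $b(0)=0$, and let $G(u)$ be multiplication by an invertible matrix $\sigma(u)$.

- For systems on an interval with white noise, (H) holds with $s>1/2$ if $b$ and $\sigma$ are locally Lipschitz. For $\sigma=I$, (L) holds, and (D) holds if $b\in C^1$.
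- On $\mathbb T^d$, take $A=1-\Delta$ and $H=W^{2\beta,2}$, with $\beta\ge0$ and $\beta>(d-2)/4$. The same conclusions hold for all smooth $b,\sigma$, because $H^s$ is an algebra of multipliers of $H$ once $2\beta+s>d/2$.

**Exit times.** Let $\tau$ be the exit time from a domain $\mathcal D$. Under Hypotheses 1–3 of [2], for small $\mu$ and initial data whose noiseless orbit stays in $\mathcal D$, [2, Theorem 9.2] gives $\lim_{\varepsilon\to0}\varepsilon\log\mathbb E\tau=\inf_{\partial\mathcal D}V_\mu$. By Theorem 3, this equals $(1+O(\mu))\inf_{\partial\mathcal D}V$, with a constant independent of $\mathcal D$. I do not prove new exit-time theorems at fixed mass, or a rate for multiplicative noise.

**Methods and credit.** The half-line formulation, the time-reversal identity (2.6) and the use of reversed free waves to adjust endpoints come from [1, 2]. The condition on $\Sigma$, the flattening of a function near its critical values, the quadratic bound in the proof of Corollary 2 and the use of Whitney's example are modelled on work of Mather and of Fathi, Figalli and Rifford; see [9]. The new device behind Theorems 3 and 4 is to pair each wave path with the heat path that has the same endpoint and the same *time-reversed* forcing. Their actions then differ by an expression containing no second derivatives.

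## 2. Linear preliminaries

In Sections 2–5 we take $0\le\mu\le1/(4\alpha_1)$, and constants do not depend on $\mu$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(-\infty,0;H)$. Linear identities are justified by proving them on each eigenmode and summing.

Put $E_u=|u|_1^2+\mu|u'|^2$. If $L_\mu u=f$, then
$$E_u'+2|u'|^2=2\langle f,u'\rangle.\tag{2.1}$$
Let $P$ be the projection onto the eigenvalues $\ge\lambda$, where $\mu\lambda\le1/4$. Then
$$E_{Pu}(t)\le4e^{-\lambda(t-a)/3}E_u(a)+3\int_a^te^{-\lambda(t-\tau)/3}|f|^2d\tau.\tag{2.2}$$
To see this, put $v=Pu$ and $F=E_v+\lambda(|v|^2+2\mu\langle v,v'\rangle)$. Then $\frac34E_v\le F\le3E_v$, and
$$F'=-2(1-\lambda\mu)|v'|^2-2\lambda|v|_1^2+2\langle f,v'+\lambda v\rangle\le-\lambda E_v+2|f|^2 .$$
For $\lambda=\alpha_1$ we have $P=I$.

Let $\mathcal P_\mu$ be the space of paths on $(-\infty,0]$ with bounded energy and $L_\mu u\in L^2$. By (2.2), each $f\in L^2$ determines exactly one $u=\mathcal G_\mu f\in\mathcal P_\mu$ with $L_\mu u=f$, and $E_u(t)\to0$ as $t\to-\infty$. By (2.1) and (2.2),
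$$\sup E_u\le\tfrac12\|f\|^2,\qquad\|u'\|\le\|f\|,\qquad\|A^{1/2}u\|\le C\|f\|.\tag{2.3}$$

Put $\|u\|_Y=\sup|u|_1+\|A^{1/2}u\|+\|u'\|$. Then
$$\mu_n\to0,\quad f_n\to f\text{ in }L^2\quad\Longrightarrow\quad\mathcal G_{\mu_n}f_n\to\mathcal G_0f\text{ in }Y.\tag{2.4}$$
Indeed, by (2.3) it suffices to treat a fixed smooth, compactly supported $f$ with finitely many modes. For such $f$ we have $\mathcal G_\mu f-\mathcal G_0f=-\mu\,\mathcal G_\mu[(\mathcal G_0f)'']$.

For $u\in\mathcal P_\mu$, define the control and the action by
$$\psi_u=G(u)^{-1}(L_\mu u-B(u)),\qquad I_\mu(u)=\tfrac12\|\psi_u\|^2 .$$
By (H), $\psi_u\in L^2$ is a continuous function of the pair $(L_\mu u,u)\in L^2\times Y$. Cutting $u$ off smoothly on $[-n-1,-n]$ changes this pair by $o(1)$ as $n\to\infty$. Hence
$$V_\mu(x)=\inf\{I_\mu(u):u\in\mathcal P_\mu,\ u(0)=x\}.\tag{2.5}$$

The *terminal data* of $u\in\mathcal P_\mu$ are
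$$x=u(0),\qquad y=u'(0),\qquad h=L_\mu u-2u'=\mu u''-u'+Au .$$
We omit $y$ when $\mu=0$. The reversed path $v(t)=u(-t)$ solves the forward problem $L_\mu v=h(-\,\cdot)$ with initial data $(x,-y)$. So, by (2.1), each $(x,y,h)\in H^1\times H\times L^2$ is the terminal data of exactly one $u\in\mathcal P_\mu$. Integrating (2.1) gives
$$\tfrac12\|L_\mu u\|^2=|x|_1^2+\mu|y|^2+\tfrac12\|h\|^2.\tag{2.6}$$
Let $\zeta_\mu^z$ be the path with data $(z,0,0)$. It satisfies $\|L_\mu\zeta_\mu^z\|+\|\zeta_\mu^z\|_Y\le C|z|_1$.

## 3. Proof of Theorem 1

### 3.1 The upper bound

Let $w=\mathcal G_0f$ end at $x$. Put $z_\mu=x-(\mathcal G_\mu f)(0)$ and $u_\mu=\mathcal G_\mu f+\zeta_\mu^{z_\mu}$, so that $u_\mu(0)=x$. By (2.4), $z_\mu\to0$ in $H^1$ and $(L_\mu u_\mu,u_\mu)\to(f,w)$ in $L^2\times Y$. Thus $I_\mu(u_\mu)\to I_0(w)$. This proves $\limsup_{\mu\to0}\inf_NV_\mu\le\inf_NV$ for every $N$.

### 3.2 Two lemmas

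Put $\bar V=V\wedge r$. Concatenating paths shows that every controlled heat solution satisfies
$$\bar V(w(b))\le\bar V(w(a))+\tfrac12\int_a^b|\psi|^2.\tag{3.1}$$

**Lemma 6.** If $\{V<r\}$ is bounded, then $\bar V$ is Lipschitz on $H^1$.

*Proof.* Suppose $I_0(w)<r$. Then $w$ takes values in the bounded set $\{V<r\}$. For $|z|_1\le1$ and $\zeta=\zeta_0^z$,
$$\psi_{w+\zeta}-\psi_w=G(w+\zeta)^{-1}\big[L_0\zeta+B(w)-B(w+\zeta)+(G(w)-G(w+\zeta))\psi_w\big].$$
This has norm at most $C|z|_1$. Hence $\bar V(x+z)\le\bar V(x)+C|z|_1$ when $V(x)<r$. The inequality is trivial when $V(x)\ge r$. ∎

**Lemma 7.** Let $\mu_n\ge0$ tend to $0$. Let $u_n$ solve (1.1) on $[a,b]$ with mass $\mu_n$, with uniformly bounded energies, and with controls $\psi_n\rightharpoonup\psi$ in $L^2(a,b;H)$. Then a subsequence converges in $C([a,b];H^s)$ to a heat solution with control $\psi$. If $\psi_n\to0$ strongly, it also converges in $C([a',b];H^1)$ for each $a'>a$.

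*Proof.* By (2.1), $u_n'$ is bounded in $L^2(a,b;H)$. The Arzelà–Ascoli theorem and interpolation give a subsequence converging in $C([a,b];H^s)$. Since $\mu_nu_n''\to0$ in distributions, (H) lets us pass to the limit in the equation.

If $\psi_n\to0$, then $|L_{\mu_n}u_n|\le C(1+|\psi_n|)$ and (2.2) give
$$\limsup_n\ \sup_{[a',b]}|Pu_n|_1^2\le Ce^{-\lambda(a'-a)/3}+C/\lambda .$$
Letting $\lambda\to\infty$ proves the last claim. ∎

In particular, if $\{V<r\}$ is bounded, orbits in it are global and precompact in $H^1$, and $V$ is constant on their $\omega$-limit sets.

### 3.3 The main step

**Proposition 8.** Assume the hypotheses of Theorem 1. Let $\mu_n\to0$, and let $u_n\in\mathcal P_{\mu_n}$ vanish near $-\infty$. Suppose that $I_{\mu_n}(u_n)\le\ell<r$ and $\sup_{n,t}|u_n(t)|_s<\infty$. Then a subsequence of $u_n(0)$ converges weakly in $H^1$ to a point $x$ with $V(x)\le\ell$.

*Proof.* By (H) and (2.2), there is $M$ with $E_{u_n}\le M$ for all $n$. So we may assume $u_n(0)\rightharpoonup x$.

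Fix $r_1\in(\ell,r)$ and $\eta>0$. Choose an open set $\Omega\subset\mathbb R$ containing $\Sigma\cup(r_1,\infty)$ such that $\Omega\cap[0,r_1]$ has measure less than $\eta$. Define
$$\theta(c)=\operatorname{Leb}([0,c]\setminus\Omega),\qquad\widetilde V=\theta\circ\bar V .$$
The function $\theta$ is nondecreasing, 1-Lipschitz and locally constant on $\Omega$. Therefore $\widetilde V$ is continuous, satisfies (3.1), and obeys $\widetilde V\ge V\wedge r_1-\eta$.

*Step 1. There is $T\ge1$ such that every uncontrolled heat solution on $[-1,T]$ with $|w|_1^2\le M$ satisfies*
$$\bar V(w(T))<\bar V(w(0))\qquad\text{or}\qquad\bar V(w(T))=\bar V(w(0))\in\Omega .$$

Otherwise there are such solutions $w_j$ on $[-1,j]$ with $V(w_j)\equiv c_j\in[0,r_1]\setminus\Omega$ on $[0,j]$. Lemmas 6 and 7 and a diagonal argument give an orbit on which $V$ equals a constant in $[0,r_1]\setminus\Omega$. This contradicts $\Sigma\subset\Omega$.

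*Step 2. Let $\pi_J$ project onto the first $J$ modes. There is $m$ with the following property. If $\mu\le1/m$, $J\ge m$, and $u$ solves (1.1) on $[-1,T]$ with $E_u\le M$ and $\int_{-1}^T|\psi|^2\le1/m$, then*
$$\widetilde V(\pi_Ju(T))\le\widetilde V(\pi_Ju(0)).$$

Otherwise take a counterexample for each $m$. By Lemma 7, along a subsequence the two projected endpoints converge in $H^1$ to $w(T)$ and $w(0)$, with $w$ as in Step 1. In the first alternative of Step 1, the inequality eventually holds because $\theta$ is monotone. In the second, both sides are eventually equal because $\theta$ is locally constant on $\Omega$. Either way we have a contradiction.

*Step 3.* Partition $(-\infty,0]$ into blocks $[a,a+T]$. Call a block *bad* for $u_n$ if $\int_{a-1}^{a+T}|\psi_{u_n}|^2>1/m$. There are at most $4\ell m$ bad blocks.

Pass to a subsequence along which their number $p$ is constant, and call their left endpoints $a_n^1,\dots,a_n^p$. By Lemma 7, we may also assume that $u_n(a_n^i+\cdot)\to w_i$ in $C([0,T];H^s)$. Here $w_i$ is a heat solution whose control $\psi_i$ is the weak limit of the shifted controls. In particular, $\sum_i\frac12\int_0^T|\psi_i|^2\le\ell$.

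For $J\ge m$, telescope over all blocks and apply Step 2 to those that are not bad:
$$\widetilde V(\pi_Ju_n(0))\le\sum_{i=1}^p\big[\widetilde V(\pi_Ju_n(a_n^i+T))-\widetilde V(\pi_Ju_n(a_n^i))\big].$$
Let $n\to\infty$ and then $J\to\infty$. Using (3.1) for $\widetilde V$, we get
$$V(x)\wedge r_1-\eta\le\widetilde V(x)\le\sum_{i=1}^p\big[\widetilde V(w_i(T))-\widetilde V(w_i(0))\big]\le\ell .$$
Since $\eta$ is arbitrary and $r_1>\ell$, we conclude that $V(x)\le\ell$. ∎

### 3.4 The lower bound

Suppose $\liminf_{\mu\to0}\inf_NV_\mu<\ell<r$. Choose $\mu_n\to0$ and paths $u_n$ vanishing near $-\infty$, with $u_n(0)\in N$ and $I_{\mu_n}(u_n)\le\ell$. Fix $\rho>\sup\{|x|_s:V(x)<r\}$.

Suppose infinitely many $u_n$ reach the sphere $|x|_s=\rho$. Stop each at its first hitting time and shift that time to $0$. Since $H^1\subset H^s$ is compact, Proposition 8 gives a point with $|x|_s=\rho$ and $V(x)\le\ell$. This contradicts the choice of $\rho$.

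Hence Proposition 8 applies to the $u_n$ themselves. It gives $x\in N$ with $V(x)\le\ell$, which proves Theorem 1. ∎

### 3.5 Proof of Corollary 2

Let $\mathcal E(x)=\frac12|x|_1^2-\int\!\int_0^{x(\xi)}b(v)\,dv\,d\xi$. Along a controlled heat solution,
$$\frac d{dt}\mathcal E(w)=-|w'|^2+\langle\sigma(w)\psi,w'\rangle\le\tfrac14|\sigma(w)\psi|^2 .$$
This proves the last assertion. With $\psi=0$, the identity also shows that $\omega$-limit sets consist of equilibria. So it suffices to show that $V$ maps the equilibria in $\{V<r\}$ onto a null set.

Let $e,\tilde e$ be two such equilibria. The path $e+(1+t)\zeta_0^{\tilde e-e}(t)$, $-1\le t\le0$, joins them with action at most $C|e-\tilde e|_1^2$. By symmetry, and by Gronwall's lemma for $e_{\xi\xi}=-b(e)$,
$$|V(e)-V(\tilde e)|\le C|e-\tilde e|_1^2\le C'|e_\xi(0)-\tilde e_\xi(0)|^2,$$
where $0$ is the left endpoint of the interval. The slopes $e_\xi(0)$ lie in a bounded interval. Dividing it into $n$ equal parts covers the values $V(e)$ by $n$ sets of diameter $O(n^{-2})$. ∎

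## 4. Proof of Theorem 3

From now on (L) holds. Define the *size* of $u\in\mathcal P_\mu$ by
$$S_\mu(u)=\sup E_u^{1/2}+\|u'\|+\|\psi_u\| .$$
If $\sup|u|_1\le\rho$, then (L) shows that $B\circ u$ is locally absolutely continuous in $H$, with $|(B\circ u)'|\le\gamma_\rho|u'|$.

### 4.1 Partner paths

Call $u\in\mathcal P_\mu$ and $w\in\mathcal P_0$ *partners* if their terminal data are $(x,y,h)$ and $(x,h)$. For $g\in L^2$, set
$$(\mathcal Rg)(t)=g(t)-\int_t^0Ae^{(t-\tau)A}g(\tau)\,d\tau .$$
Then $\mathcal Rg=-z'$, where $z\in\mathcal P_0$ has data $(0,g)$. So $\|\mathcal Rg\|\le\|g\|$ by (2.3) and (2.6).

**Lemma 9.** Partners satisfy
$$u-w=\mu d,\qquad d=\mathcal Ru'-e^{tA}y,\qquad\|d\|\le\|u'\|+C|y|.\tag{4.1}$$
With $\Theta=B(u)-B(w)$, they also satisfy
$$I_\mu(u)-I_0(w)=\mu|y|^2-(\psi_u,\Theta)-\tfrac12\|\Theta\|^2+2\mu\big((B\circ w)',d\big).\tag{4.2}$$

*Proof.* The difference $z=u-w$ solves $-z'+Az=-\mu u''$ with $z(0)=0$. On each mode, therefore, $z(t)=-\mu\int_t^0e^{(t-\tau)A}u''(\tau)\,d\tau$. Integration by parts gives (4.1).

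Since $L_\mu u=h+2u'$, identity (2.6) gives
$$I_\mu(u)=|x|_1^2+\mu|y|^2+\tfrac12\|h-B(u)\|^2-2(B(u),u').$$
Subtract the same formula for $w$. The result is
$$\mu|y|^2-(h-B(u)+2u',\Theta)-\tfrac12\|\Theta\|^2-2(B(w),z').$$
Now $h-B(u)+2u'=\psi_u$. Integrate the last term by parts. There are no boundary terms, because $z$ vanishes at $0$ and at $-\infty$. ∎

**Lemma 10.** For each $M$ there is $C_M$ such that partners satisfy the following.

(a) If $S_0(w)+\sqrt\mu|y|\le M$, then $S_\mu(u)\le C_M\big(S_0(w)+\sqrt\mu|y|\big)$.

(b) If $S_\mu(u)\le M$, then $S_0(w)\le C_MS_\mu(u)$ and
$$\big|I_\mu(u)-I_0(w)-\mu|y|^2\big|\le\tfrac\mu2|y|^2+C_M\,\mu\,S_\mu(u)^2.\tag{4.3}$$

If $B$ is globally Lipschitz on $H$, then $C_M$ does not depend on $M$.

*Proof.* Let $\nu\in\{0,\mu\}$, and let $L_\nu v=h_1+h_2$ on $[0,\infty)$. We claim that, with norms taken on $[0,\infty)$,
$$\sup E_v^{1/2}+\|v'\|\le C\big(E_v(0)^{1/2}+\|h_1\|+\sup|h_2|+\|h_2'\|\big).\tag{4.4}$$
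The bound on the supremum follows from (2.2). For the other term, let $v_2$ solve $L_\nu v_2=h_2$, starting at rest at $A^{-1}h_2(0)$. Then $v_2'$ solves $L_\nu v_2'=h_2'$ with zero initial data. So $\|v_2'\|\le C\|h_2'\|$ by (2.2). By (2.1), $\|(v-v_2)'\|^2\le E_{v-v_2}(0)+\|h_1\|^2$. This proves (4.4).

For (a), apply (4.4) to the reversal of $u$, using the splitting $h=(\psi_w-2w')+B(w)$. For (b), apply it to the reversal of $w$, using $h=(\psi_u-2u')+B(u)$. In each case this bounds the first two terms of the size being estimated. In particular, both paths lie in a ball of $H^1$ whose radius depends only on $M$.

The third term is then controlled by
$$\psi_u-\psi_w=2(u'-w')-\Theta,\qquad\|\Theta\|\le C_M\,\mu\,(\|u'\|+|y|).$$

Finally, in (b) write $S=S_\mu(u)$. Since $\sqrt\mu|y|\le S$, the last three terms of (4.2) are bounded by $C_M\,\mu\,S(S+|y|)$. Young's inequality gives (4.3). ∎

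### 4.2 An estimate for the heat equation

**Lemma 11.** In either case of Theorem 3, there is $K$ such that
$$S_0(w)^2\le KI_0(w)\qquad\text{whenever } I_0(w)\le\ell.\tag{4.5}$$
In case 1, and in case 2 if $0$ is the only chain recurrent point, we also have
$$\|L_0w\|^2\le KI_0(w)\qquad\text{whenever } I_0(w)\le\ell.\tag{4.6}$$

*Proof.* By (2.3), estimate (4.6) implies (4.5).

*Case 1.* Let $\|\cdot\|_*$ be the $L^2$ norm built on the equivalent norm, and let $\gamma<\alpha_1$ be the Lipschitz constant. Mode by mode, $\|L_0w\|_*\ge\alpha_1\|w\|_*$. Hence $\|\psi_w\|_*\ge(1-\gamma/\alpha_1)\|L_0w\|_*$, which gives (4.6).

*Case 2.* For each of the finitely many equilibria $e$, the operator $A^{1/2}(i\omega+A-B_e)^{-1}$ is bounded uniformly in $\omega\in\mathbb R$. This follows from continuity for bounded $\omega$ and from a Neumann series for large $|\omega|$. By Plancherel's theorem,
$$\|z\|_{L^2(\mathbb R;H^1)}\le C_0\|z'+(A-B_e)z\|_{L^2(\mathbb R;H)}\tag{4.7}$$
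for $z\in W^{1,2}(\mathbb R;H)\cap L^2(\mathbb R;H^2)$. Choose $\delta$ so that the closed $\delta$-balls of $H^1$ about the equilibria are disjoint, and so that
$$|B(e+z)-B(e)-B_ez|\le|z|_1/(2C_0)\qquad\text{for }|z|_1\le\delta .$$

*Step 1: small action.* Suppose $\sup|w|_1\le\delta$. Extend $w$ to $t>0$ by $e^{-t(A-B_0)}w(0)$, which decays exponentially. Then (4.7) gives $\|A^{1/2}w\|\le2C_0\|\psi_w\|$. Hence $\|L_0w\|+\sup|w|_1\le C\|\psi_w\|$.

Stopping at the first time when $|w|_1=\delta$ shows that paths of sufficiently small action never leave this ball. So (4.6) holds for them. It therefore suffices to bound $S_0(w)$, respectively $\|L_0w\|$, by a constant on $\{I_0\le\ell\}$.

*Step 2: time spent away from equilibria.* These paths lie in the closed, bounded, positively invariant set $K_\ell=\{V\le\ell\}$. Call an integer $j<0$ *far* if $w([j,j+1])$ is not contained in one of the $\delta$-balls. We claim that the number of far integers is bounded independently of $w$.

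Otherwise choose $w_n$ with at least $n^2$ far integers. Then some time interval contains $n$ far unit intervals and carries $\int|\psi_{w_n}|^2\le2\ell/n$. For each $[j,j+1]$ inside it, (2.1) and Gronwall's lemma give
$$\sup_{0\le t\le1}|w_n(j+t)-\Phi_tw_n(j)|_1\le C/\sqrt n.\tag{4.8}$$

By Lemma 7, $\Phi_1K_\ell$ is precompact in $H^1$. So, by the pigeonhole principle, along a subsequence there are far integers $j_n<j_n'$ in this interval such that $w_n(j_n)$ and $w_n(j_n')$ converge to the same point $z\in K_\ell$. By (4.8), $z$ is chain recurrent, and hence is one of the equilibria. But then (4.8) gives $w_n(j_n+t)\to z$ uniformly for $t\in[0,1]$. This contradicts $j_n$ being far.

*Step 3: summation.* On each far interval, $\int(|L_0w|^2+|w'|^2)\le C$ by the equation and (2.1). The rest of the half-line is a bounded number of intervals, on each of which $w$ stays in one ball. The unbounded interval is covered by Step 1.

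On a bounded interval $[a,b]$, put $z=w-e$ and $\chi(t)=\min(1,t-a,b-t)_+$. Apply (4.7) to $\chi z$ and absorb the nonlinear remainder. This gives $\int_a^b|z|_1^2\le C$. Since $L_0z=B(w)-B(e)+\psi_w$, it follows from (2.1) that $\int_a^b(|L_0z|^2+|z'|^2)\le C$.

Summing over the intervals bounds $\|w'\|$, and hence $S_0(w)$. If $e=0$ is the only equilibrium, it also bounds $\|L_0w\|$. ∎

### 4.3 Conclusion

We treat case 2. In case 1 all constants are global, and the same proof works without the continuity argument.

Fix $\ell'\in(\ell,r)$. For partners, put $\mathcal J=I_0(w)+\frac\mu2|y|^2$. Lemma 11 at level $\ell'$ and Lemma 10(a) give $C_1$ such that
$$\mathcal J\le\ell'\quad\Longrightarrow\quad S_\mu(u)^2\le C_1\mathcal J.\tag{4.9}$$
Set $M^2=C_1\ell'+1$, and choose $\mu_0$ with $C_M\mu_0M^2\le\ell'-\ell$.

*From heat to wave.* Given $w$ with $I_0(w)\le\ell'$, take its partner with $y=0$. By (4.9) and (4.3),
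$$I_\mu(u)\le(1+C\mu)I_0(w).\tag{4.10}$$

*From wave to heat.* Let $\mu\le\mu_0$ and $I_\mu(u)\le\ell$. If $S_\mu(u)\le M$, then (4.3) gives $\mathcal J\le\ell'$, and then (4.9) gives $S_\mu(u)<M$. Thus no path of action at most $\ell$ has size exactly $M$.

For $t\le0$, the paths $u(t+\cdot)$ have action at most $\ell$. Their sizes depend continuously on $t$ and tend to $0$ as $t\to-\infty$. Hence $S_\mu(u)<M$. So $\mathcal J\le\ell'$, and (4.3) and (4.9) give
$$(1-C\mu)\Big(I_0(w)+\frac\mu2|y|^2\Big)\le I_\mu(u).\tag{4.11}$$

Now take infima. If $V_\mu(x)<\ell$, then (4.11) gives the lower bound. It also provides a heat path to $x$ of action at most $\ell'$, so (4.10) gives the upper bound. If $V(x)<\ell\le V_\mu(x)$, the lower bound is trivial and (4.10) applies directly. ∎

## 5. Proof of Theorem 4

**Step 1: compactness of minimizing sequences.** Let $w_n\in\mathcal P_0$ satisfy $w_n(0)=x$ and $I_0(w_n)\to V(x)$. By (4.6), along a subsequence $L_0w_n\rightharpoonup L_0w$ for some $w\in\mathcal P_0$. By Lemma 7, $w_n\to w$ locally uniformly in $H$. Hence $w(0)=x$ and $\psi_{w_n}\rightharpoonup\psi_w$.

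It follows that $w\in\mathcal M(x)$. The norms of the controls therefore converge, so $\psi_{w_n}\to\psi_w$ strongly.

Applying (4.6) to $w_n(t+\cdot)$ gives $\int_{-\infty}^t|w_n|^2\le C\int_{-\infty}^t|\psi_{w_n}|^2$. These tails are uniformly small, so $w_n\to w$ in $L^2$. By (L), $L_0w_n=\psi_{w_n}+B(w_n)\to L_0w$ strongly in $L^2$.

**Step 2: regularity of $k_w$.** Let $w\in\mathcal M(x)$, and write $\psi=\psi_w$ and $k=k_w$. Compactly supported variations in single modes give the Euler–Lagrange equation
$$\psi'=A\psi-DB(w)^*\psi$$
in distributions. Since $k=\psi-2w'=2(Aw-B(w))-\psi$, differentiation yields
$$k'+Ak=g,\qquad g:=DB(w)^*\psi-2DB(w)w'\in L^2 .$$
Because $k\in L^2$, it follows mode by mode that $k=\mathcal G_0g$. In particular $k'\in L^2$. By Fubini's theorem,
$$(g,e^{tA}y)=\langle k(0),y\rangle,\qquad\mathcal R^*g=g-Ak=k'.\tag{5.1}$$

**Step 3: the limit in (4.2).** Let $w\in\mathcal M(x)$. Suppose that $\mu_n\to0$, $w_n(0)=x$, $L_0w_n\to L_0w$ in $L^2$, and $y_n\rightharpoonup y$ in $H$. Let $u_n\in\mathcal P_{\mu_n}$ be the partner of $w_n$ with terminal velocity $y_n$. We claim that
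$$\frac{I_{\mu_n}(u_n)-I_0(w_n)}{\mu_n}=\Big|y_n+\frac{k(0)}2\Big|^2+\Lambda(w)+o(1).\tag{5.2}$$

By (2.6), $\|L_{\mu_n}u_n\|\to\|L_0w\|$. By (4.1), $u_n\to w$ in $L^2$. Thus $L_{\mu_n}u_n\to L_0w$ in distributions, hence weakly in $L^2$, and hence strongly. By (2.4), $u_n\to w$ in $Y$, and so $\psi_{u_n}\to\psi$.

The map $y\mapsto e^{tA}y$ is compact from $H$ to $L^2$, because $\|e^{tA}y\|^2=\frac12|A^{-1/2}y|^2$. Therefore $d_n\to d=\mathcal Rw'-e^{tA}y$ strongly. By (D) and dominated convergence,
$$\Theta_n/\mu_n\to DB(w)d,\qquad(B\circ w_n)'\to DB(w)w'\qquad\text{in }L^2 .$$
So, by (4.2) and (5.1), the left side of (5.2) equals
$$|y_n|^2-(g,d)+o(1)=|y_n|^2+\langle k(0),y_n\rangle-(k',w')+o(1).$$
Completing the square proves (5.2).

**Step 4: the expansion.** Take $w_n=w$ and $y_n=-k_w(0)/2$ in (5.2). This gives
$$\limsup_{\mu\to0}\frac{V_\mu(x)-V(x)}\mu\le\inf_{\mathcal M(x)}\Lambda .$$

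Conversely, let $\mu_n\to0$ realize the lower limit. Choose $u_n$ ending at $x$ with $I_{\mu_n}(u_n)\le V_{\mu_n}(x)+\mu_n^2$. By Theorem 3 and (4.11), the partners $w_n$ satisfy
$$I_0(w_n)+\tfrac{\mu_n}2|y_n|^2\le V(x)+C\mu_n .$$
Since $I_0(w_n)\ge V(x)$, the $y_n$ are bounded and $(w_n)$ is a minimizing sequence. By Step 1, (5.2) applies along a subsequence. So the lower limit is at least $\Lambda(w)$ for some $w\in\mathcal M(x)$. This proves the expansion and shows that the minimum is attained.

**Step 5: optimality.** Let $B$ be linear and skew-adjoint, commute with $A$, and satisfy $\|B\|_{\mathcal L(H)}<\alpha_1$. Then $\langle Bw,Aw\rangle=0$, so
$$I_0(w)=|x|_1^2+\tfrac12\|w'-(A+B)w\|^2 .$$
The unique minimizer is $w=e^{t(A+B)}x$. For it, $k_w=-2Bw$ and $(k_w',w')=0$. Hence
$$V_\mu(x)=|x|_1^2-\mu|Bx|^2+o(\mu).$$
For an example satisfying all the hypotheses of [2], let $\mathcal O$ be a disc and $Q=A^{-\beta}$. Let $B$ be a small multiple of the rotation by $\pi/2$ on a two-dimensional eigenspace, and zero on its orthogonal complement. ∎

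## 6. Proof of Theorem 5

We may assume $j\ge2$. By Whitney's construction [10], for some $n$ there is $U\in C^{j+1}(\mathbb R^n)$ that is not constant on an arc $\Gamma$ of critical points. Normalize it so that $0,q_*\in\Gamma$, $U(0)=0$ and $U(q_*)=1$. Modify it away from $\Gamma$ so that $U(q)=|q|^2$ for large $|q|$.

The idea is that inertia enlarges a limit cycle by an amount of order $\mu$. We use this displacement to push $q$ along $\Gamma$ at negligible cost.

**The vector field.** On $X=\mathbb R^n\times\mathbb R^n\times\mathbb C$, for a parameter $m\ge1$, put
$$\mathcal U(q,p,z)=mU(q)+U_1(p)+U_2(z).$$
Here $U_1$ and $U_2$ are smooth, radial, and equal to $|\cdot|^2$ near infinity. We require $U_1=0$ for $|p|\le1$, and $U_2=\frac14(|z|^2-1)^2$ for $|z|\le2$.

Let $\chi(p,z)\in[0,1]$ be smooth, compactly supported in $\{|p|<\frac12<|z|<2\}$, and equal to $1$ on $\{|p|\le\frac14,\ 1\le|z|\le\frac32\}$. Define
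$$F=-\nabla\mathcal U+\big(\chi(p,z)(|z|^2-1)\,p,\ 0,\ iz\big).$$
The first component of the added term has norm at most $|\nabla U_2|$, and $iz\perp\nabla U_2$. Therefore
$$\langle F,\nabla\mathcal U\rangle\le-\tfrac12|\nabla\mathcal U|^2.\tag{6.1}$$

Choose $\eta<\frac12$ with $|U(q)|\le\frac12$ for $|q|\le\eta$. Let $\chi_0$ be a smooth cutoff, supported in the $\eta$-ball of $X$ and equal to $1$ near $0$. Put $\tilde F(x)=(1-\chi_0)F(x)-\chi_0x$.

Identify $X$ isometrically with the span of the first $2n+2$ modes, and let $\pi$ be the projection onto it. Set
$$B(x)=A\pi x+\tilde F(\pi x).$$
This map is globally Lipschitz and $C^j$, and $0$ is linearly stable. The remaining modes are linear and decoupled. On $X$, system (1.1) reads $\mu x''+x'=\tilde F(x)+\psi$. Let $x_*=(q_*,0,0)$.

**Zero mass.** Outside the $\eta$-ball, (6.1) gives $\frac d{dt}\mathcal U\le\frac12|\psi|^2$. Inside the ball, $\mathcal U\le\frac m2+\frac14$. Integrate from the last exit from the ball, and use (2.6) for the remaining modes. This gives
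$$V(x)\ge\mathcal U(\pi x)-\tfrac m2-\tfrac14+|x-\pi x|_1^2 .$$
So the sublevel sets of $V$ are bounded, and $V(x_*)\ge m/2$.

**Positive mass.** Let $0<\mu\le1$. The function $z_\mu(t)=\sqrt{1+\mu}\,e^{it}$ solves $\mu z''+z'=-\nabla U_2(z)+iz$ exactly. We reach $x_*$ in three stages.

1. Keep $q=p=0$. During one unit of time, let $z$ be $z_\mu$ multiplied by a fixed smooth ramp from $0$ to $1$, constant near its ends. Since $\nabla U(0)=0$, the cost is at most a constant $C_*$ independent of $m$ and $\mu$.

2. Keep $z=z_\mu$. The open set $\{m|\nabla U|<\mu/4\}$ contains $\Gamma$. It therefore contains a smooth curve $c:[0,1]\to\mathbb R^n$ from $0$ to $q_*$, constant near its ends. Over a time $T$, with $t$ measured from the start of this stage, put
$$q(t)=c(t/T),\qquad p(t)=\frac m\mu\nabla U(q(t)).$$
Since $|z_\mu|^2-1=\mu$ and $|p|\le\frac14$, the $q$- and $p$-components of $\tilde F$ vanish along this path. The control is thus $(\mu q''+q',\ \mu p''+p',\ 0)$. For fixed $m$ and $\mu$ it is $O(1/T)$, so the cost tends to $0$ as $T\to\infty$.

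3. Keep $q=q_*$ and $p=0$, and ramp $z$ down to $0$. Since $\nabla U(q_*)=0$, this also costs at most $C_*$, after enlarging that constant.

Thus $V_\mu(x_*)\le2C_*$ for all $0<\mu\le1$. Taking $m>4C_*$ proves the theorem. ∎
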